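# Functional Representation of the Ablowitz–Ladik Hierarchy by Two Scalar Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ablowitz–Ladik hierarchy (ALH) is known to be equivalent to four functional equations with Miwa shifts, imposed at every site of the lattice. We prove that almost all of these equations are redundant. One of them, at one site, generates the positive subhierarchy. Two of them, at the ends of one edge, generate the whole ALH, the only nondegenerate exceptions being explicit plane waves. The ALH thus reduces to two scalar equations for two functions, with no lattice variable and no boundary conditions. The same argument shows that $u$ solves the Schwarzian KP hierarchy whenever $u(t+[\zeta])$ and $\zeta v(t+[\zeta])$ have equal Schwarzian derivatives in $\zeta$ for some function $v$.

## 1. Introduction

In [1, 2] Vekslerchik replaced the differential-difference equations of the ALH [3] by functional equations involving the Miwa shifts $T$ and $\bar T$ of the positive and negative times. In terms of the fields $q_n,r_n$ there are four such equations for each $n\in\mathbb Z$, one for each field and each shift. They coincide with the local discrete-time maps of Suris [4].

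Since then the ALH has been described as a reduction of the two-component Toda hierarchy [5] and of the 2D Toda hierarchy [6], and its tau-functions have been constructed from matrix resolvents [7]. Dimakis and Müller-Hoissen developed a general theory of functional representations [8]. A single generating equation is known for several hierarchies, among them Volterra [9] and KP [10]. As far as we know, however, all functional representations of the ALH prescribe the evolution of both fields along the whole lattice.

The purpose of this paper is to show that much less is needed. The equation for $Tq_0$, which is one step of the Schur algorithm, contains $r_0$ only as an unshifted coefficient. Eliminating it, and doing the same with the equation for $\bar Tq_1$, gives

$$
\frac{d}{d\zeta}\,\frac{\zeta\,Tq_1-Tq_0+q_0}{\zeta\,Tq_0\,Tq_1}=0,
\qquad
\frac{d}{d\zeta}\,\frac{\zeta\,\bar Tq_0-\bar Tq_1+q_1}{\zeta\,\bar Tq_0\,\bar Tq_1}=0. \tag{1.1}
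$$

Assume that $q_0$ depends on the first positive time and $q_1$ on the first negative time. We prove the following.

* Every solution of the first equation in (1.1) extends to a solution of the positive subhierarchy on the whole lattice (Theorem 2).
* Every solution of both equations extends to a solution of the whole ALH, apart from an explicit family of plane waves (Theorem 3).

This cannot be seen by comparing coefficients. Each new power of $\zeta$ in the first equation introduces a new time derivative of $q_0$, and so appears to leave $q_1$ free. All the missing equations have to come from the commutativity of the shifts.

Comparing two successive shifts is a standard way to obtain superposition formulae [2, 9]. With only one functional equation available, it gives a quadratic equation for the twice shifted function. We show that this quadratic is reducible, because otherwise its second root would be another solution, with impossible behaviour at small values of the parameters. Rosenlicht's theorem on units [11] then separates the two parameters and produces the missing equation.

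After fixing the notation (Section 2) and the algebraic tools (Section 3), we treat two positive shifts (Sections 4 and 5), and then one shift of each kind (Sections 6 and 7). In Section 8 the same result is applied to the Schwarzian KP hierarchy.

## 2. Functional equations of the ALH

All functions belong to a field $F$ of characteristic zero with commuting derivations $\partial_k=\partial/\partial t_k$ and $\bar\partial_k=\partial/\partial\bar t_k$, $k\ge1$. Examples are meromorphic functions and quotients of formal series in the times. Thus $f\ne0$ means that $f$ is not identically zero, and a constant is an element killed by all the derivations. The bar does not denote complex conjugation. We write $\partial=\partial_1$ and $\bar\partial=\bar\partial_1$.

The Miwa shift $f(t)\mapsto f(t+[\zeta])$ is the ring homomorphism $F\to F[[\zeta]]$ given by

$$
T=T_\zeta=\exp\sum_{k\ge1}\frac{\zeta^k}{k}\,\partial_k=1+\zeta\partial+\zeta^2h_2+\cdots,\qquad h_2=\tfrac12(\partial_2+\partial^2). \tag{2.1}
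$$

The shift $\bar T$ is defined in the same way from the $\bar\partial_k$. By [2, Section 3], where the times are $z_k=it_k$ and $\bar z_k=i\bar t_k$, the ALH is equivalent to the following system for all $n\in\mathbb Z$:

$$
\begin{aligned}
(Q_n):&\quad Tq_n-q_n=\zeta(1-r_nTq_n)\,Tq_{n+1},\\
(R_n):&\quad r_n-Tr_n=\zeta(1-r_nTq_n)\,r_{n-1},\\
(\bar Q_n):&\quad \bar Tq_n-q_n=\zeta(1-r_n\bar Tq_n)\,\bar Tq_{n-1},\\
(\bar R_n):&\quad r_n-\bar Tr_n=\zeta(1-r_n\bar Tq_n)\,r_{n+1}.
\end{aligned}
$$

The first two families represent the positive subhierarchy. With $p_n=1-q_nr_n$, the terms linear in $\zeta$ are

$$
\partial q_n=p_nq_{n+1},\quad \partial r_n=-p_nr_{n-1},\quad \bar\partial q_n=p_nq_{n-1},\quad \bar\partial r_n=-p_nr_{n+1}. \tag{2.2}
$$

We use two symmetries. The *reflection* $n\to1-n$, $\partial_k\leftrightarrow\bar\partial_k$ interchanges barred and unbarred equations. The *exchange* $q\leftrightarrow r$, $\partial_k\leftrightarrow-\bar\partial_k$ interchanges $(Q_n)$ with $(\bar R_n)$ and $(R_n)$ with $(\bar Q_n)$.

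Equations $(Q_n)$ and $(R_n)$ imply, respectively,

$$
p_n=(1-r_nTq_n)(1+\zeta r_nTq_{n+1}),\qquad Tp_n=(1-r_nTq_n)(1+\zeta r_{n-1}Tq_n). \tag{2.3}
$$

For $q_n\neq0$ the second identity is equivalent to $(R_n)$.

Suppose that $(Q_n)$ and $(R_n)$ hold, and put $G=Tq_n$, $f=Tq_{n+1}$. Differentiating $\zeta f=(G-q_n)/(1-r_nG)$ gives

$$
\zeta(1-r_nG)^2\,\partial f=p_n\partial G-(1-r_nG)\,\partial q_n+G(G-q_n)\,\partial r_n .
$$

Here $\partial G=f\,Tp_n$. By (2.2) and (2.3) the right-hand side equals $p_n(1-r_nG)(f-q_{n+1})$. Hence

$$
\zeta\,\partial f=(f-q_{n+1})(1+\zeta r_nf), \tag{2.4}
$$

which is one of the derivative NLS functional equations of [2]. If also $\partial q_{n+1}=p_{n+1}q_{n+2}$, the left-hand side is $\zeta\,Tp_{n+1}\,Tq_{n+2}$. Comparison with (2.3) at the site $n+1$ gives two rules:

**(A)** $(Q_n)$, $(R_n)$, $(R_{n+1})$ and $\partial q_{n+1}=p_{n+1}q_{n+2}$ imply $(Q_{n+1})$.

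**(B)** $(Q_n)$, $(R_n)$, $(Q_{n+1})$ and $q_{n+1}q_{n+2}\ne0$ imply $(R_{n+1})$.

## 3. Series in two Miwa parameters

Let $a,b$ be indeterminates and let $\Omega$ be the field of fractions of $F[[a,b]]$. The derivations act on the coefficients of the series, so (2.1) defines $T$ on $\Omega$ as well.

Let $B\subset\Omega$ be the ring of finite sums $\sum_i\varphi_i(a)\psi_i(b)$ of products of Laurent series. It is isomorphic to $F((a))\otimes_FF((b))$. Its field of fractions, denoted by $K$, is preserved by the derivations. We need three algebraic facts.

**Conjugation.** Let $X\in\Omega\setminus K$ be a root of a quadratic polynomial over $K$, with second root $X'$. In characteristic zero a derivation of $K$ has exactly one extension to $K(X)$. Therefore $K(X)$ is preserved by the derivations, and its automorphism $\iota:X\mapsto X'$ over $K$ commutes with them. In particular, $\iota$ sends solutions of our functional equations to solutions.

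**Separation.** Let $\mu\in K\cap F[[a,b]]$ satisfy $\mu(0,0)=1$ and

$$
\mu^2-\tau\mu+d_1(a)d_2(b)=0,
$$

where $\tau\in B$ and $d_1,d_2$ are nonzero Laurent series. Then

$$
\mu(a,b)=\mu(a,0)\,\mu(0,b). \tag{3.1}
$$

To prove this, choose finitely generated extensions $L_1\subset F((a))$ and $L_2\subset F((b))$ of $F$ containing all the series that occur in $\mu,\tau,d_1,d_2$. The field $F$ is algebraically closed in $F((a))$. Hence $L_i$ is the function field of a smooth, geometrically irreducible affine variety $V_i$. After shrinking the $V_i$, the function $\tau$ is regular on $V_1\times V_2$ and $d_i$ is invertible on $V_i$.

The product $V_1\times V_2$ is smooth, hence normal, so the integral element $\mu$ is regular on it. Since $\mu(\tau-\mu)=d_1d_2$, it is a unit. Rosenlicht's theorem [11] (see also [12]) states that, over an algebraically closed field, a unit on a product of two irreducible varieties is a product of units on the factors. The rank of a tensor does not change under extension of scalars, so $\mu=\mu_1(a)\mu_2(b)$ already over $F$. This gives (3.1).

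**Adjunction.** Let $E\in1+\zeta F[[\zeta]]$, $H\in\zeta F[[\zeta]]$, and let $x$ be transcendental over $F$. The rule $Tx=Ex+H$ extends $T$ to an automorphism of $F(x)[[\zeta]]$ that is the identity modulo $\zeta$. Its logarithm is a derivation, whose coefficients extend the $\partial_k$ to $F(x)$. These extensions commute if $T_bT_ax$ is symmetric in $a$ and $b$.

## 4. Derivation of the second functional equation

We study an equation that has one more free coefficient than $(Q_n)$:

$$
Tu-u=\zeta(\alpha-w\,Tu)\,Tv,\qquad p:=\alpha-wu\ne0,\quad v\neq0. \tag{4.1}
$$

Nothing else is assumed about $u,v,\alpha,w\in F$. The first two coefficients of (4.1) are

$$
\partial u=pv,\qquad h_2u=p\,\partial v-wv\,\partial u .
$$

They express $\alpha$ and $w$ rationally through $u$, $v$ and their derivatives.

Write $f^a=T_af$ and $f^{ab}=T_aT_bf$, and put $X=u^{ab}$, $Y=v^{ab}$. Shifting (4.1) gives

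$$
X-u^a=b(\alpha^a-w^aX)Y,\qquad X-u^b=a(\alpha^b-w^bX)Y. \tag{4.2}
$$

Thus $X$ is a root of the polynomial

$$
P(x)=a(x-u^a)(\alpha^b-w^bx)-b(x-u^b)(\alpha^a-w^ax)\in K[x].
$$

Assume for now that $w\ne0$, and put $c=\alpha/w$, so that $c\ne u$. The polynomial $P/(a-b)$ has symmetric coefficients in $F[[a,b]]$ and equals $(x-u^a)(\alpha-wx)$ at $b=0$. Its leading coefficient is therefore a unit. Its second root $X'$ is a symmetric power series with

$$
X'(a,0)=X'(0,b)=c .
$$

It follows that

$$
S=\frac{\alpha^a-w^aX'}{a(X'-u^a)}=\frac{\alpha^b-w^bX'}{b(X'-u^b)}
$$

is also a symmetric power series. Put

$$
s(a)=S(a,0)=\frac{\alpha^a-w^ac}{a(c-u^a)}=\frac{w\alpha^a-\alpha w^a}{a(\alpha-wu^a)}. \tag{4.3}
$$

Substitution in $P$ gives

$$
P(c)=ab\,(c-u^a)(c-u^b)\,\bigl(s(b)-s(a)\bigr). \tag{4.4}
$$

Our goal is to show that $s(a)$ does not depend on $a$.

### 4.1. Reducibility of the quadratic

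Suppose that $X\notin K$. Then $P(c)\ne0$, so $s(a)$ depends on $a$. In particular $s\ne0$, and hence $Tc\ne c$ by (4.3).

By (4.2), $Y\in K(X)$. Therefore $\alpha^{ab},w^{ab}\in K(X)$ as well. Equation (4.2) also shows that $\iota Y=1/(abS)$. Put

$$
\alpha'=\frac{\iota\,\alpha^{ab}}{ab},\qquad w'=\frac{\iota\, w^{ab}}{ab},\qquad \delta=TX'-X'=\sum_{j\ge1}\delta_j\zeta^j .
$$

Applying $\iota T_aT_b$ to (4.1), we obtain

$$
\delta\;TS=\zeta(\alpha'-w'\,TX'). \tag{4.5}
$$

The coefficient of $\zeta$ reads $S\,\partial X'=\alpha'-w'X'$. Thus (4.5) can be written as

$$
\Gamma:=\delta\,TS-\zeta S\,\partial X'=-w'\zeta\,\delta . \tag{4.6}
$$

We first check that $\partial c\ne0$. Otherwise $Tc-c$ has some order $j\ge2$ in $\zeta$. By (4.6), the coefficients of $\Gamma$ satisfy $\Gamma_j\delta_j=\Gamma_{j+1}\delta_{j-1}$, an identity in $F[[a,b]]$. At $b=0$ its right-hand side vanishes, while its left-hand side is $s(a)\,\delta_j(a,0)^2\ne0$. This is impossible.

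So $\partial X'$ is a unit of $F[[a,b]]$. The coefficient of $\zeta^2$ in (4.6) gives $-w'=\partial S+S\,h_2X'/\partial X'$. Hence $w'$ and $\alpha'$ are power series, and

$$
N(a,b;x):=\frac{\alpha'-w'x}{x-X'}=\partial S+S\left(\frac{h_2X'}{\partial X'}+\frac{\partial X'}{x-X'}\right). \tag{4.7}
$$

We now compute $T_bs(a)$ in two ways. Setting $b=0$ in (4.5), and then renaming $\zeta$ as $b$, gives $T_bs(a)=b\,N(a,0;c^b)$. Applying $T_b$ to (4.3) gives a second expression. Comparing them,

$$
\frac{\alpha^{ab}-w^{ab}c^b}{ab\,(c^b-X)}=N(a,0;c^b).
$$

Both $c^b$ and the right-hand side belong to $K$. Applying $\iota$ therefore yields

$$
N(a,b;c^b)=N(a,0;c^b).
$$

We may set $a=0$ here, because $c^b\neq c$. By (4.7), the series $e(b)=s(b)-s(0)$ then satisfies

$$
\partial e+e\left(\frac{h_2c}{\partial c}+\frac{\partial c}{c^b-c}\right)=0 .
$$

The bracket is $b^{-1}+O(1)$, and $\partial$ does not lower the order in $b$. Hence $e=0$, contrary to the dependence of $s$ on its argument. We conclude that $X\in K$.

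### 4.2. Separation of the parameters

Introduce the matrix

$$
\Phi_a=\begin{pmatrix}a&-au^a\\-w^a&\alpha^a\end{pmatrix},\qquad\det\Phi_a=ap^a .
$$

The equation $P(x)=0$ says that the column $(x,1)^{\mathsf T}$ is an eigenvector of $\Phi_b^{-1}\Phi_a$. The eigenvalues belonging to the distinct roots $X$ and $X'$ are

$$
\theta=\frac{a(X-u^a)}{b(X-u^b)}=\frac{\alpha^a-w^aX}{\alpha^b-w^bX},\qquad \theta'=\frac{a(X'-u^a)}{b(X'-u^b)} .
$$

The trace of $\Phi_b^{-1}\Phi_a$ lies in $B$, and its determinant is $ap^a/(bp^b)$. The eigenvalue $\theta$ is a power series with constant term $1$, and it lies in $K$ by Section 4.1. So (3.1) applies and gives

$$
\frac{a(u^{ab}-u^a)}{b(u^{ab}-u^b)}=\frac{A(a)}{A(b)},\qquad A(a)=\frac{p^a}{\alpha-wu^a}. \tag{4.8}
$$

The relation $\theta\theta'=ap^a/(bp^b)$ now becomes

$$
\frac{X'-u^a}{X'-u^b}=\frac{c-u^a}{c-u^b}.
$$

Since $u^a\ne u^b$, this means that $X'=c$. By (4.4), $s(a)$ does not depend on $a$.

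In the remaining case $w=0$, the last expression in (4.3) is zero, and (4.8) follows at once from (4.2). We have proved the following result.

**Theorem 1.** *Every solution of (4.1) satisfies (4.8), and there is an element $\tilde w\in F$ such that*

$$
w\,T\alpha-\alpha\,Tw=\zeta(\alpha-w\,Tu)\,\tilde w. \tag{4.9}
$$

## 5. One equation for the positive subhierarchy

In this section only the positive times are considered. Take $\alpha=1$ and $(u,v,w)=(q_0,q_1,r_0)$. Then (4.1) is $(Q_0)$, and (4.9) is $(R_0)$ with $r_{-1}=\tilde w$. It remains to construct the rest of the lattice.

Suppose that $(Q_n)$ and $(R_n)$ hold with $p_n\ne0$. Abbreviate

$$
u=q_n,\quad w=r_n,\quad \tilde w=r_{n-1},\quad Y=q_{n+1}^{ab},\quad D=a(1-wu^a)-b(1-wu^b).
$$

Eliminating $X$ from (4.2) gives

$$
(u^a+bY)(1+aw^bY)=(u^b+aY)(1+bw^aY).
$$

After the substitution $w^a=w-a\tilde w(1-wu^a)$, this factorizes as $(DY-u^a+u^b)(1-ab\tilde wY)=0$. The second factor is a unit, so

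$$
DY=u^a-u^b. \tag{5.1}
$$

We adjoin $r_{n+1}$ as a transcendental solution of $(R_{n+1})$, that is, of

$$
Tr_{n+1}=(1+\zeta w\,Tq_{n+1})\,r_{n+1}-\zeta w .
$$

By (2.3),

$$
T_bT_ar_{n+1}=\frac{p_n(1+aw^bY)}{1-wu^b}\,r_{n+1}-bw(1+aw^bY)-aw^b .
$$

Subtracting the same expression with $a$ and $b$ interchanged leaves

$$
w\,(DY-u^a+u^b)\left[\frac{p_n\,r_{n+1}}{(1-wu^a)(1-wu^b)}-ab\tilde w\right],
$$

which vanishes by (5.1). So the adjunction is allowed.

Since $r_{n+1}$ is transcendental, $p_{n+1}\neq0$. Put $q_{n+2}=\partial q_{n+1}/p_{n+1}$. Rule (A) gives $(Q_{n+1})$, and the construction can be repeated. The composition of the two symmetries of Section 2 gives the same construction towards negative $n$. Together with rule (B), this proves the next statement.

**Theorem 2.** *Let $q_0,q_1,r_0$ satisfy the single equation $(Q_0)$, with $\partial q_0\ne0$.*

1. *Equation $(R_0)$ holds with $r_{-1}=-\partial r_0/p_0$.*
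2. *In a differential extension of $F$, these three functions are part of a solution of $(Q_n)$ and $(R_n)$ for all $n\in\mathbb Z$.*
3. *If $r_1$ and $q_2\neq 0$ are given and $(Q_1)$ holds, then $(R_1)$ holds.*

In particular, when all $p_nq_n\ne0$, the equations $(Q_n)$ imply all the equations $(R_n)$. By reflection, the $(\bar Q_n)$ imply the $(\bar R_n)$. Some nondegeneracy is necessary, since $(Q_0)$ holds with arbitrary $r_0$ when $q_0$ is constant and $q_1=0$.

Part 1 also applies to smooth functions. In the ring of differential polynomials in $q_0,q_1,r_0$ with $p_0q_1$ inverted, consider the differential ideal generated by the coefficients of $(Q_0)$. Its radical is an intersection of prime differential ideals, and the theorem applies modulo each of them. So a power of each coefficient of $(R_0)$ is a finite combination of the coefficients of $(Q_0)$ and their derivatives. It therefore vanishes on any smooth solution wherever $p_0q_1\neq0$.

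## 6. Superposition of positive and negative shifts

We turn to the system (1.1), that is, to $(Q_0)$ and $(\bar Q_1)$. We assume $\partial q_0\ne0$ and $\bar\partial q_1\ne0$, which means $q_0q_1p_0p_1\ne0$.

Theorem 2 does not link the two halves of the hierarchy, since it says nothing here about $Tr_1$ or $\bar Tr_0$. We have to derive $(R_1)$ and $(\bar R_0)$. These are trivial if $r_0=r_1=0$, so by reflection we may assume $r_1\ne0$.

Put

$$
f=T_aq_1,\quad\rho=T_ar_1,\quad g=\bar T_bq_0,\quad\sigma=\bar T_br_0,\quad X=T_a\bar T_bq_0,\quad Y=T_a\bar T_bq_1 .
$$

The shifted equations are

$$
X(1+a\sigma Y)=g+aY,\qquad Y(1+b\rho X)=f+bX. \tag{6.1}
$$

Hence $(X,1)^{\mathsf T}$ is an eigenvector of

$$
\Psi=\begin{pmatrix}a&g\\a\sigma&1\end{pmatrix}\begin{pmatrix}b&f\\b\rho&1\end{pmatrix}
$$

with eigenvalue $\mu=(1+a\sigma Y)(1+b\rho X)$. In particular,

$$
b(\rho+a\sigma)X^2+(1+a\sigma f-b\rho g-ab)X-(g+af)=0. \tag{6.2}
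$$

### 6.1. Reducibility and separation

Suppose that $X\notin K$. By the formula for the product of the roots, $bX'$ is a unit of $F[[a,b]]$, equal to $-1/r_1$ at $a=0$. Consider

$$
Z=\frac1{\iota Y}=\frac{1+b\rho X'}{f+bX'} .
$$

The denominator has constant term $-p_1/r_1\neq0$, and the numerator vanishes at $a=0$. So $Z$ is a power series divisible by $a$.

Since $r_0=(1-\partial q_0/q_1)/q_0$, the conjugate of $T_a\bar T_br_0$ is $r'=(1-Z\,\partial X')/X'$. This is a unit of $F((b))[[a]]$. With $\delta=TX'-X'$, the conjugate of $(Q_0)$ reads

$$
\zeta r'\delta=\zeta Z\,\partial X'-\delta\,TZ .
$$

If $a^j$ divides all the coefficients of $\delta$, one of which is $\partial X'$, this equation shows that $a^{j+1}$ divides them too. Hence $\delta=0$. Then $\partial X'=0$, and so $\partial X=0$, contradicting $\partial q_0\ne0$.

Thus $X$, $Y$ and $\mu$ lie in $K$. Put $\varphi=af$ and $\psi=bg$. We have

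$$
\operatorname{tr}\Psi=1+ab+\sigma\varphi+\rho\psi,\qquad\det\Psi=(a-\rho\varphi)(b-\sigma\psi).
$$

Formula (3.1) therefore gives $\mu=(1+r_0\varphi)(1+r_1\psi)$.

Define $\beta\in F[[a]]$ and $\bar\beta\in F[[b]]$ by

$$
\rho=(r_1+\varphi\beta)(1+r_0\varphi)-ar_0,\qquad \sigma=(r_0+\psi\bar\beta)(1+r_1\psi)-br_1. \tag{6.3}
$$

Equations $(R_1)$ and $(\bar R_0)$ say precisely that $\beta=0$ and $\bar\beta=0$. In this notation

$$
\frac{\det\Psi}{\mu}=(a-r_1\varphi-\varphi^2\beta)(b-r_0\psi-\psi^2\bar\beta).
$$

In the identity $\operatorname{tr}\Psi=\mu+\det\Psi/\mu$ all terms free of $\beta$ and $\bar\beta$ cancel. Dividing what remains by $\varphi\psi$, we get

$$
\beta\,(1+\varphi/g)+\bar\beta\,(1+\psi/f)=\varphi\psi\beta\bar\beta. \tag{6.4}
$$

Setting $b=0$ and $a=0$ in turn gives

$$
\beta=\frac{\kappa q_0}{q_0+\varphi},\qquad\bar\beta=-\frac{\kappa q_1}{q_1+\psi},\qquad \kappa=\beta(0)\in F. \tag{6.5}
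$$

If $\kappa=0$, both required equations hold.

### 6.2. The exceptional solutions

Let $\kappa\ne0$, and put

$$
\xi=\frac{\varphi}{q_0+\varphi},\qquad\eta=\frac{\psi}{q_1+\psi},\qquad\omega=\frac{q_0}{q_1}.
$$

Substitution of (6.5) in (6.4) gives

$$
\frac{q_1/f-1}{\xi}-\frac{q_0/g-1}{\eta}=\kappa q_0q_1 .
$$

The first term does not involve $b$, and the second does not involve $a$. So there are $m,\bar m\in F$ with

$$
q_1/f=1+m\xi,\qquad q_0/g=1+\bar m\eta,\qquad m-\bar m=\kappa q_0q_1\ne0. \tag{6.6}
$$

Put $\nu=m+p_0$ and $\bar\nu=\bar m+p_1$. The linear terms of (6.6) and (6.3) give $\partial\log q_1=-m/\omega$ and $\partial r_1=\kappa q_1-p_1r_0$. Together with $\partial q_0=p_0q_1$ and the reflected relations, these yield

$$
\partial\omega=\nu,\qquad\bar\partial(\omega^{-1})=\bar\nu,\qquad\omega\,\partial p_1=\bar\nu-p_1\nu. \tag{6.7}
$$

We also have $\bar\partial\log q_1=\omega p_1$. Equality of the mixed derivatives of $\log q_1$, and its reflection, give

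$$
\bar\partial m=-\omega(1+m)\bar\nu,\qquad\omega\,\partial\bar m=-(1+\bar m)\nu. \tag{6.8}
$$

Consequently $\omega\,\partial\bar\nu=\bar\nu-\nu-\nu\bar\nu$. Thus $\bar\nu=0$ implies $\nu=0$, and the converse follows by reflection.

One more relation comes from (2.4), which holds for $n=0$ by Theorem 2. Put $y=q_1/f=1+m\xi$. The definition of $\xi$ gives

$$
a(1-\xi)=\omega\xi y, \tag{6.9}
$$

and (2.4) becomes

$$
\partial y=-\frac{my}{\omega}+m\xi\left(\frac ya+\frac{1-p_0}{\omega}\right)=-\frac{m\nu\xi}{\omega}.
$$

If $m\ne0$, it follows that $\lambda=\partial\xi/\xi$ belongs to $F$. The logarithmic derivative of (6.9) then gives

$$
\nu(1-\xi)+\omega\lambda(1+m\xi)=0 .
$$

Since $\xi\notin F$, we get $\nu(1+m)=0$. In all cases, therefore,

$$
m(1+m)\nu=0,\qquad\bar m(1+\bar m)\bar\nu=0 ,
$$

the second relation being the reflection of the first.

Suppose that $\nu$ and $\bar\nu$ are nonzero. Then $m$ and $\bar m$ are distinct elements of $\{0,-1\}$, so one of them is zero. This contradicts (6.8). Hence $\nu=\bar\nu=0$, and $p_1-p_0=m-\bar m\ne0$.

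It remains to identify these solutions. Equation $(Q_0)$ says that $q_0/T_aq_0=1-p_0\xi$, and this now equals $q_1/T_aq_1$. So $T\omega=\omega$. Likewise $\bar T\omega=\omega$, and $\omega$ is a constant.

Equation $(Q_{-1})$ then holds with $q_{-1}=\omega q_0$ and $r_{-1}=r_0/\omega$. Part 3 of Theorem 2 gives $(R_0)$ with this $r_{-1}$, and (2.3) gives $Tp_0=p_0$.

Next, $(\bar Q_1)$ shows that the coefficients of $\bar Tq_1/q_1$ are polynomials in $\omega$ and $p_1$. By (6.7), $\partial p_1=0$. Hence $\bar T$ fixes $\partial\log q_1=p_0/\omega$. So $p_0$ is a constant, and by reflection so is $p_1$.

Such solutions exist. For any nonzero constants $\omega,p_0,p_1$ take

$$
q_0=\omega e^{\Theta},\quad q_1=e^{\Theta},\quad r_j=\frac{1-p_j}{q_j},\qquad\Theta=\sum_k(c_kt_k+\bar c_k\bar t_k). \tag{6.10}
$$

The constants $c_k,\bar c_k$ are determined by requiring that $G=\exp\sum c_k\zeta^k/k$ and $\bar G=\exp\sum\bar c_k\zeta^k/k$ satisfy

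$$
G-1=\zeta\omega^{-1}G\bigl(1-(1-p_0)G\bigr),\qquad \bar G-1=\zeta\omega\,\bar G\bigl(1-(1-p_1)\bar G\bigr).
$$

Then $(Q_0)$ and $(\bar Q_1)$ hold. But whenever $\omega,p_0,p_1$ are constants we have $\partial r_1+p_1r_0=(p_1-p_0)/q_0$, so $(R_1)$ fails for $p_0\ne p_1$.

## 7. Two equations for the whole ALH

Outside the exceptional case we have $(Q_0)$, $(R_1)$, $(\bar Q_1)$ and $(\bar R_0)$. Define

$$
q_2=\frac{\partial q_1}{p_1},\quad r_2=-\frac{\bar\partial r_1}{p_1},\quad q_{-1}=\frac{\bar\partial q_0}{p_0},\quad r_{-1}=-\frac{\partial r_0}{p_0}.
$$

Theorem 2 gives $(R_0)$, and rule (A) gives $(Q_1)$. Reflection gives $(\bar R_1)$ and $(\bar Q_0)$. Thus all four equations hold at the sites $0$ and $1$.

Suppose that all four hold at the sites $n-1$ and $n$, with $p_n\ne0$. Put $g=\bar Tq_{n-1}$ and

$$
G=\bar Tq_n=\frac{q_n+\zeta g}{1+\zeta r_ng}.
$$

By (2.2) and the reflection of (2.3), $\partial g=(1-r_{n-1}g)(1+\zeta r_ng)\,G$. Differentiating $G$, we find

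$$
\partial G=\frac{p_n(q_{n+1}+\zeta G)}{1+\zeta r_ng}=(1-r_nG)(q_{n+1}+\zeta G).
$$

On the other hand,

$$
\partial G=\bar T(p_nq_{n+1})=(1-r_nG)(1+\zeta r_{n+1}G)\,\bar Tq_{n+1}.
$$

Comparison gives $(\bar Q_{n+1})$, and the exchange symmetry gives $(R_{n+1})$.

If $p_{n+1}\ne0$, define $q_{n+2}$ and $r_{n+2}$ by (2.2). Rule (A) gives $(Q_{n+1})$, and exchange gives $(\bar R_{n+1})$. The induction continues.

If $p_{n+1}=0$, put $q=q_{n+1}$. Equations $(\bar Q_{n+1})$ and $(R_{n+1})$ become

$$
(\bar Tq-q)(q+\zeta\,\bar Tq_n)=0,\qquad(Tq-q)(1+\zeta r_nTq)=0 ,
$$

so $q$ is a constant. All the remaining equations to the right are then satisfied by $q_j=q$, $r_j=1/q$ for $j>n+1$.

The sites $n<0$ are obtained by reflection. This completes the proof of our main result.

**Theorem 3.** *Let $q_0,q_1,r_0,r_1\in F$ satisfy the two equations $(Q_0)$ and $(\bar Q_1)$, with $\partial q_0\ne0$ and $\bar\partial q_1\ne0$. Then exactly one of the following holds.*

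1. *These functions are part of a solution $(q_n,r_n)_{n\in\mathbb Z}$ of the whole ALH with values in $F$. The continuation in each direction is unique up to and including the first site, if any, where $p_n=0$.*
2. *The quantities $q_0/q_1$, $p_0$, $p_1$ are constants and $p_0\ne p_1$. These are the plane waves (6.10), up to a constant factor in $e^\Theta$.*

Conversely, every solution of the ALH satisfies $(Q_0)$ and $(\bar Q_1)$. So for pairs with $\partial q_0\ne0$, $\bar\partial q_1\neq0$ and nonconstant ratio, the system (1.1) is equivalent to the ALH.

## 8. ALH and the Schwarzian KP hierarchy

Theorem 1 did not require $\alpha=1$, so it applies beyond the ALH. Let $\partial u\ne0$ and $v\ne0$. Equation (4.1) says that $\zeta Tv$ is a Möbius function of $Tu$ with coefficients independent of $\zeta$. This is equivalent to the equality of Schwarzian derivatives

$$
\{Tu;\zeta\}=\{\zeta\,Tv;\zeta\},\qquad\{f;\zeta\}=\frac{f'''}{f'}-\frac32\left(\frac{f''}{f'}\right)^2 . \tag{8.1}
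$$

Take a third parameter $c$ and multiply the relations (4.8) for the pairs $(a,b)$, $(b,c)$, $(c,a)$. The result is

$$
(u^{ab}-u^a)(u^{bc}-u^b)(u^{ca}-u^c)=(u^{ab}-u^b)(u^{bc}-u^c)(u^{ca}-u^a). \tag{8.2}
$$

This is the generating equation of the Schwarzian KP hierarchy, due to Bogdanov and Konopelchenko [13]. Its geometry is discussed in [14] and its tau-functions in [15]. In [13] it arises from the affine relation $Tu-u=\zeta\alpha\,Tv$, which is the easy case $w=0$ of (4.1). Theorem 1 shows that an arbitrary Möbius relation is enough.

The converse is elementary. Put $E(a)=(u^a-u)/(a\,\partial u)$. The terms of (8.2) linear in $c$ say that $E(b)\,T_bE(a)$ is symmetric. We may therefore adjoin $v$ with $T_av=E(a)v$, and (4.1) holds with $w=0$, $\alpha=\partial u/v$. We arrive at the following characterization.

**Theorem 4.** *A function $u$ with $\partial u\neq0$ solves the Schwarzian KP hierarchy (8.2) if and only if (8.1) holds for some $v\ne0$ in a differential extension of $F$ with respect to the $\partial_k$.*

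The positive ALH is obtained from (8.1) by the one normalization $\alpha=1$ of the Möbius map.

## 9. Conclusion

The representation of [2] uses four equations at each of infinitely many sites. We have shown that one equation for each of the two families of times is enough, and we have found all nondegenerate exceptions. The evolution of the second field and the lattice itself both follow from the commutativity of the Miwa shifts.

Our proofs use commuting dependent variables and a multiplicative eigenvalue to which Rosenlicht's theorem applies. They do not cover the matrix ALH. Nor do they decide whether one of the two functional equations given in [2, 8] for the AKNS hierarchy, or in [2] for the derivative NLS hierarchy, implies the other.
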